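**HYPERQUADRATIC CONTINUED FRACTIONS WITH PARTIAL QUOTIENTS OF DEGREE 1: RAMIFICATION, DEGREE AND DENSITY**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasjaunias and Yao built a family of hyperquadratic power series, in odd characteristic, with all partial quotients of degree 1. They conjectured that their equations account for every such series. We characterize their family by ramification: up to a linear fractional transformation and a shift of the variable, its nonquadratic members are exactly the hyperquadratic series with bounded partial quotients having at most two finite branch points, both tame. We also determine the possible algebraic degrees in this family. Finally we prove that, over every finite field of odd characteristic, the conjecture fails for almost all the series it concerns, counted by height.

## 1. Introduction and results

This note deals with continued fractions of algebraic power series over a finite field. Background can be found in Schmidt [13] and Thakur [14, Chap. 9]. The first nonquadratic algebraic series with bounded partial quotients were found by Baum and Sweet [1, 2] in characteristic 2, and by Mills and Robbins [12] in odd characteristic.

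Let $p$ be an odd prime and $q$ a power of $p$. We write $R=\mathbb F_q[T]$, $K=\mathbb F_q(T)$ and $\mathbb F(q)=\mathbb F_q((1/T))$, with $|x|=|T|^{\deg x}$. An irrational $\alpha\in\mathbb F(q)$ has an expansion $[a_1,a_2,\dots]$, with complete quotients $\alpha_n=[a_n,a_{n+1},\dots]$. We call $\alpha$ *flat* if every $a_n$ has degree 1. For a power $r$ of $p$, let $\mathcal H(r,q)$ be the set of irrational $\alpha$ such that $\alpha=M(\alpha^r)$ for some $M\in GL_2(K)$, acting as a linear fractional transformation. Such series are called *hyperquadratic*.

The usual way of producing hyperquadratic continued fractions is to prescribe $a_1,\dots,a_l$ and to require
$$\beta=[a_1,\dots,a_l,\beta_{l+1}],\qquad \beta^r=P\beta_{l+1}+Q,\qquad \deg Q<\deg P<r. \tag{$*$}$$
For $a\in\mathbb F_q^*$, put
$$b=T^2+a,\qquad P_a=b^{(r-1)/2},\qquad Q_a=a^{-1}(TP_a-T^r).$$
Let $\mathcal E^*(q)$ be the set of flat solutions of $(*)$ with $(P,Q)=(\epsilon_1P_a,\epsilon_2Q_a)$, for all $r$, $l$ and $a,\epsilon_1,\epsilon_2\in\mathbb F_q^*$. Lasjaunias and Yao [9] gave three conditions which imply flatness, and described the resulting expansions. We denote the set of these expansions by $\mathcal L(q)$. In Section 3 we check that it consists of the elements of $\mathcal E^*(q)$, with $r>1$, which satisfy
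$$[a_1(\theta),\dots,a_l(\theta),c^r\theta/\epsilon_1]=c\theta\quad\text{for both roots $\theta$ of $b$, where } c^r=-\epsilon_2/a. \tag{$C$}$$

They conjectured that every flat hyperquadratic series has the form $f(\beta(\lambda T+\mu))$, with $\beta\in\mathcal E^*(q)$, $f\in GL_2(R)$ and $(\lambda,\mu)\in\mathbb F_q^*\times\mathbb F_q$. They also left open the algebraic degree of their series. A counterexample to the conjecture, of degree 4 and for $q$ a power of 5, was recently given in [16]. Our purpose is to find which series the family $\mathcal L(q)$ does describe, and how many are missed. Here is a first illustration, valid for every odd $q$.

**Example.** *Let $-a$ be a nonsquare in $\mathbb F_q$ and let $r>1$. The polynomial*
$$(T-1)X^{r+1}-(T^2-1)X^r+(T^2-1)P_aX-(T+1)bP_a$$
*is irreducible over $K$ and has a flat root $\alpha\in\mathbb F(q)$. This root is not of the conjectured form, even if $f$ is allowed to range over $GL_2(K)$.*

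For an algebraic $\alpha$, the *number of finite branch points* is the sum of the degrees of the monic primes of $R$ which ramify in $K(\alpha)$. We say that $\alpha$ is *tame* if all these primes are tamely ramified. No condition is imposed at infinity.

**Theorem 1.** *Let $\alpha\in\mathbb F(q)$ be hyperquadratic and not quadratic. The following are equivalent.*

*(i) The partial quotients of $\alpha$ have bounded degrees, and $\alpha$ is tame with at most two finite branch points.*

*(ii) We have $\alpha=f(\beta(T+\mu))$ for some $\beta\in\mathcal L(q)$, $f\in GL_2(K)$ and $\mu\in\mathbb F_q$.*

**Theorem 2.** *Let $\beta\in\mathcal L(q)$ be defined with the exponent $r$. Either $\beta$ is quadratic, or it has degree $r_0+1$, where $r$ is a power of $r_0$. In particular, for $r=p$ the degree is $2$ or $p+1$.*

For a monic $F\in R$, we put $F^*(T)=(-1)^{\deg F}F(-T)$. The *height* of an algebraic series is the largest degree of a coefficient of its primitive minimal polynomial over $R$.

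**Theorem 3.** *Let $r>1$ be a power of $p$.*

*(a) Let $-a$ be a nonsquare in $\mathbb F_q$, and let $U,V\in R$ be any monic polynomials with $\deg U=\deg V+1$. The equation*
$$VX^{r+1}-UX^r+P_aU^*X-bP_aV^*=0 \tag{$**$}$$
*has a unique root $\alpha\in\mathbb F(q)$ with $|\alpha-T|\le1$, and this root is flat.*

*(b) Let $\mathcal F(h)$ be the set of flat elements of $\mathcal H(r,q)$ of degree $r+1$ and height at most $h$. For $h\ge r+3$,*
$$\#\mathcal F(h)\ge(q-1)(q-2)\,q^{2h-2r-6}.$$

*(c) Only $O_{q,r}\big(h\,(q^2-q)^h\big)$ elements of $\mathcal F(h)$ have the form $f(\beta(\lambda T+\mu))$, where $f\in GL_2(R)$ and $\beta$ is defined by $(*)$, with any exponent and any pair $(P,Q)$.*

**Remark.** The proportion of $\mathcal F(h)$ which satisfies the conjecture is therefore $O(h(1-1/q)^h)$. Allowing other pairs $(P,Q)$ in $(*)$ cannot repair it.

The same construction gives an algebraic analogue of Hall's theorem [6] on sums of continued fractions.

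**Theorem 4.** *Every algebraic $\gamma\in\mathbb F(q)$ of degree $d$ is the sum of a polynomial and of two flat algebraic series of degree at most $2d^2$.*

The proof of Theorem 1 uses the iteration of rational approximations under $z\mapsto M(z^r)$, an idea found in Voloch [15] and de Mathan [11]. We combine it with local canonical heights in the sense of Call and Silverman [4]. Theorems 3 and 4 rest on an anisotropic Hermitian form. For complex numbers, the link between such forms and bounded partial quotients is due to Bosma and Gruenewald [3] and Hines [7]. Its role here is comparable to that of the functional equation of [2] in characteristic 2. A related use of $T\mapsto-T$ and of a nonsquare occurs in Lai and Sprang [8].

Section 2 collects basic facts. Section 3 studies $\mathcal L(q)$ and proves Theorem 2. Theorem 1 is completed in Section 4. The other statements are proved in Section 5, and Section 6 lists what remains open.

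## 2. Notation and basic facts

Let $x_n/y_n=[a_1,\dots,a_n]$ be the convergents of $\alpha$, and put
$$\Gamma_n=\begin{pmatrix}x_n&x_{n-1}\\y_n&y_{n-1}\end{pmatrix}.$$
We have $\det\Gamma_n=\pm1$, $\alpha=\Gamma_n(\alpha_{n+1})$ and
$$|y_n|\,|x_n-y_n\alpha|=|a_{n+1}|^{-1}. \tag{1}$$
Conversely, a reduced fraction $x/y$ with $|y||x-y\alpha|<1$ is a convergent. If $z\in\mathbb P^1(K)$ is fixed, then for large $n$
$$|\Gamma_n^{-1}(z)|=|y_{n-1}/y_n|<1. \tag{2}$$
The partial quotients of $\alpha^r$ are the $a_n^r$. Boundedness of the partial quotients is preserved by $GL_2(K)$. Since $\mathbb F_q$ is algebraically closed in $\mathbb F(q)$, an algebraic series has the same degree over $K$ and over $\overline{\mathbb F}_q(T)$.

For a matrix or a vector, the exponent $(r)$ means that each entry is raised to the power $r$. Vectors are columns, although we write them in a line.

**Lemma 1.** *Let $r>1$, let $K'/K$ be finite and let $M\in GL_2(K')$. The map $z\mapsto M(z^r)$ has $r+1$ distinct fixed points in $\mathbb P^1(\overline K)$. They generate a Galois extension $L/K'$, which is unramified at every place where $M$ is integral with unit determinant.*

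*If $g\in GL_2(L)$ sends $\infty,0,1$ to three fixed points, then $Mg^{(r)}$ is a scalar multiple of $g$, and the set of fixed points is $g(\mathbb P^1(\mathbb F_r))$. Moreover $\sigma(g)\in L^*g\,GL_2(\mathbb F_r)$ for every $\sigma\in{\rm Gal}(L/K')$.*

**Proof:** Write $M=\begin{pmatrix}A&B\\C&D\end{pmatrix}$. The fixed points are the zeros of the form
$$X(CX^r+DY^r)-Y(AX^r+BY^r).$$
Its partial derivatives are $CX^r+DY^r$ and $-(AX^r+BY^r)$, which have no common zero. So the zeros are simple. The same holds after reduction at a place where $M$ is invertible, and this gives the first assertions.

The transformation $g^{-1}Mg^{(r)}$ fixes $\infty,0,1$, so it is scalar. Hence $g(z)$ is fixed exactly when $z^r=z$. Finally, $g^{-1}\sigma(g)$ sends $\infty,0,1$ into $\mathbb P^1(\mathbb F_r)$, so its class lies in $PGL_2(\mathbb F_r)$. ∎

## 3. Ramification and degree in the family $\mathcal L(q)$

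We first compare $(C)$ with the conditions of [9]. Write $a_i=\lambda_iT+\mu_i$. Set $\delta_1=a\lambda_1^r+\epsilon_2$, $\nu_1=0$ and, for $i<l$,
$$D_i=a^{r-2}\delta_i^2+(\nu_i-\mu_i^r)^2,\qquad \delta_{i+1}=a\lambda_{i+1}^r-\frac{\delta_i}{D_i},\qquad \nu_{i+1}=\frac{\nu_i-\mu_i^r}{D_i}.$$
The first condition of [9] is that the $\delta_i$ and $D_i$ are nonzero. It is necessary for flatness [9, Section 5]. The other two conditions are $\delta_l=-a(\epsilon_1/\epsilon_2)^r$ and $\nu_l=\mu_l^r$.

For a root $\theta$ of $b$, define $t_1,\dots,t_l$ by
$$(t_i-a_i(\theta))^r=\nu_i-\mu_i^r-a^{-1}\delta_i\theta^r.$$
Then $t_1=c\theta$ and $t_{i+1}^r=(\nu_i-\mu_i^r+a^{-1}\delta_i\theta^r)/D_i$. As $\theta^{2r}=-a^r$, we get $t_i=a_i(\theta)+1/t_{i+1}$ for $i<l$. Hence $(C)$ says that $t_l-a_l(\theta)=\epsilon_1\theta/\epsilon_2$ for both roots $\pm\theta$. This is equivalent to the last two conditions.

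Let $\omega\in\mathbb F(q)$ be the square root of $b$ with leading term $T$.

**Proposition 1.** *Let $\beta\in\mathcal L(q)$. The Galois closure of $K(\omega,\beta)$ over $K$ is unramified over $K(\omega)$ at all finite places.*

**Proof:** Put $y=\beta-cT$ and $y'=\epsilon_1\beta_{l+1}-c^rT$. Equation $(*)$ becomes $y^r=P_ay'$. Since $\beta=\Gamma_l(\beta_{l+1})$, we also have $y=G(y')$ for some $G\in GL_2(R)$.

Condition $(C)$ says that $G$ fixes $0$ at $T=\pm\theta$. So $G=\begin{pmatrix}G_1&bG_2\\G_3&G_4\end{pmatrix}$ with all $G_i\in R$. For $z=y/\omega$ we have $y'=\omega z^r$, and therefore
$$z=\frac{G_1z^r+\omega G_2}{\omega G_3z^r+G_4}.$$
The determinant of this transformation is $\det G\in\mathbb F_q^*$. By Lemma 1, $K(\omega,z)/K(\omega)$ is unramified at all finite places. The same is then true of its conjugates over $K$ and of their compositum. ∎

In particular $\beta$ is tame and ramified only at primes dividing $b$. This proves that (ii) implies (i) in Theorem 1.

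We shall use the following part of Dickson's classification (see [5]). *Let $G_0\subset PGL_2(\mathbb F_r)$ have order divisible by the odd prime $p$, and no fixed point in $\mathbb P^1(\overline{\mathbb F}_p)$. Then $G_0$ is isomorphic to $PSL_2(\mathbb F_{r_0})$ or $PGL_2(\mathbb F_{r_0})$ with $\mathbb F_{r_0}\subset\mathbb F_r$, or else $p=3$ and $G_0\simeq A_5$.*

**Proof of Theorem 2:** Assume that $\beta$ is not quadratic. Put $K_1=\overline{\mathbb F}_q(T)$ and $K_2=K_1(\omega)$. The field $K_2$ has genus 0 and two places at infinity. Let $N$ be the Galois closure of $K_2(\beta)$ over $K_1$. Let $I$ be the inertia group of a place of $N$ extending the embedding $K_2(\beta)\subset\overline{\mathbb F}_q((1/T))$. Then $I$ fixes $\omega$ and $\beta$.

Suppose that $p\nmid\#I$, and put $n=[N:K_2]$. By Proposition 1, $N/K_2$ ramifies only at the two infinite places, tamely and with index $\#I$. The Riemann–Hurwitz formula gives $2g_N-2=-2n/\#I$. Hence $\#I=n$ and $\beta\in K_2$, a contradiction. So $I$ contains an element of order $p$.

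By Lemma 1, ${\rm Gal}(N/K_1)$ acts on the $r+1$ roots of the equation of $\beta$ through a subgroup $G_0$ of $PGL_2(\mathbb F_r)$. The kernel has order at most 2. Thus $\beta$ corresponds to the unique fixed point of an element of order $p$ in $G_0$. Since $\beta\notin K_1$, the group $G_0$ has no fixed point.

Each Sylow $p$-subgroup of $G_0$ fixes exactly one point. The stabilizer of that point is a group of affine maps, so it has a single Sylow $p$-subgroup. The conjugates of $\beta$ are therefore in bijection with the Sylow $p$-subgroups of $G_0$. Their number is $r_0+1$ in the first two cases of Dickson's theorem. In the last case it is $10=9+1$, and $5\mid r^2-1$ forces $r$ to be a power of 9. ∎

This confirms the guess made in [9, Section 3] about the introductory example of that paper. For every odd $m$, its expansion contains $(\epsilon(\epsilon-1))^{-1}T$ followed by $(p^m-1)/2$ copies of the pair $(2\epsilon T,-2\epsilon^{-1}T)$. Ultimate periodicity forces $(\epsilon(\epsilon-1))^{-1}=-2\epsilon^{-1}$, that is $\epsilon=1/2$. For every other $\epsilon$, the degree is $p+1$.

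## 4. Proof of Theorem 1

Assume (i), and write $\alpha=M(\alpha^r)$, where necessarily $r>1$. Put $\Phi(z)=M(z^r)$. In Lemma 1, choose $g$ using three conjugates of $\alpha$. Then $L$ is the compositum of $\mathbb F_r$ and the Galois closure of $K(\alpha)$. So $L$ is tame at all finite primes, and unramified wherever $K(\alpha)$ is.

For each monic prime $\pi$, normalize $|\pi|_\pi=|T|^{-\deg\pi}$ and fix an extension to $L$, with completion $L_\pi$. For $v\in L_\pi^2$, put
$$N_\pi(v)=|\det g|_\pi\,\|g^{-1}v\|_\pi^2,$$
where $\|\cdot\|_\pi$ is the maximum norm. By Lemma 1, $N_\pi$ is invariant under ${\rm Gal}(L_\pi/K_\pi)$. Taking determinants in $Mg^{(r)}=\lambda g$, we also find
$$N_\pi(Mv^{(r)})=|\det M|_\pi\,N_\pi(v)^r. \tag{3}$$

**Lemma 2.** *After replacing $\alpha$ by its image under an element of $GL_2(K)$, we have for every $\pi$*
$$N_\pi(x,y)=|\pi|_\pi^{-w_\pi}\max\big(|x|_\pi,\,|\pi|_\pi^{w_\pi}|y|_\pi\big)^2, \tag{4}$$
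*where $0\le w_\pi\le1/2$, and $w_\pi=0$ if $\pi$ is unramified.*

**Proof:** We drop the index $\pi$ from the absolute value. Make $g$ triangular by right multiplication by an invertible integral matrix. This gives $\xi\in L_\pi$ and $\rho\in L_\pi^*$ such that
$$N_\pi(x,y)=|\rho|^{-1}\max(|x-\xi y|,|\rho y|)^2. \tag{5}$$
Galois invariance at $(\xi,1)$ gives $|\sigma\xi-\xi|\le|\rho|$ for all $\sigma$. As $L_\pi/K_\pi$ is tame, there is an integral element $u$ of trace 1. Then $|{\rm Tr}(u\xi)-\xi|\le|\rho|$, so we may take $\xi\in K_\pi$.

Now use $x-\xi y$ and $y$ as coordinates, scale them by powers of $\pi$, and exchange them if necessary. We obtain a basis of $K_\pi^2$ in which $N_\pi$ is proportional to the right side of (4), with $0\le w_\pi\le1/2$. In the unramified case $|\rho|$ is an integral power of $|\pi|$, so $w_\pi=0$. For almost all $\pi$ we can use the standard basis.

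These local bases determine an $R$-lattice $\Lambda\subset K^2$. Let $b$ be the product of the primes with $w_\pi>0$. Let $\Lambda'\subset\Lambda$ be the sublattice on which the first local coordinate is divisible by $\pi$, for each $\pi\mid b$. Since $\Lambda/\Lambda'\simeq R/b$, there is a basis $e_1,e_2$ of $\Lambda$ such that $be_1,e_2$ is a basis of $\Lambda'$.

A local change of basis which preserves both lattices preserves the right side of (4). Hence, in the basis $e_1,e_2$, formula (4) holds up to a constant factor. Formula (5), applied in this new basis, shows that $N_\pi(1,0)\cdot\min_xN_\pi(x,1)=1$. So the factor is 1. ∎

From now on $\alpha$ is normalized as in Lemma 2, and $b$ is the product of the primes with $w_\pi>0$. By hypothesis $\deg b\le2$. We replace $(M,r)$ by $(MM^{(r)},r^2)$, which keeps (3) valid. We may thus assume that $r\equiv1\pmod4$ and that $\det M$ is a square in $K$.

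**Proposition 2.** *We have $\deg b=2$, and $w_\pi=1/2$ for $\pi\mid b$. For all large $n$, $\deg a_{n+1}=1$, the numerator $x_n$ is prime to $b$, and $\Phi(x_n/y_n)=x_m/y_m$ for some $m>n$.*

**Proof:** For $z=x/y\in K$, put
$$E(z)=|y|^2\,|z-\alpha|\prod_\pi N_\pi(x,y).$$
By the product formula, this depends only on $z$. If $x$ and $y$ are coprime polynomials, (4) gives
$$E(z)=|y|\,|x-y\alpha|\;|T|^{\sum\pm w_\pi\deg\pi}, \tag{6}$$
where the sign is $+$ if $\pi\nmid x$ and $-$ if $\pi\mid x$. As the partial quotients are bounded, $E$ has a positive lower bound.

Let $(C,D)$ be the second row of $M$. We have
$$\Phi(z)-\alpha=\frac{\det M\,(z-\alpha)^r}{(Cz^r+D)(C\alpha^r+D)}.$$
Choose a small disc around $\alpha$ on which $|Cz^r+D|$ is constant and $|\Phi(z)-\alpha|<|z-\alpha|$ for $z\ne\alpha$. For rational $z$ in this disc, (3) and the product formula give
$$E(\Phi(z))=E(z)^r.$$
By iteration, the lower bound on $E$ forces $E(z)\ge1$ throughout the disc.

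Take $z=x_n/y_n$ with $n$ large. By (1) and (6),
$$1\le\deg a_{n+1}\le\sum\pm w_\pi\deg\pi\le\tfrac12\deg b\le1.$$
All these are equalities. This proves everything except the last assertion, and it shows that $E(z)=1$.

Let $\pi\mid b$. For nonzero $v\in K^2$, write $N_\pi(v)=|\pi|_\pi^{e(v)}$. Then $e(v)\equiv-1/2\pmod2$ if the corresponding sign in (6) is $+$, and $e(v)\equiv1/2\pmod 2$ otherwise. Our normalization of $r$ and $M$, together with (3), gives $e(Mv^{(r)})\equiv e(v)\pmod2$. So all the signs for $\Phi(z)$ are $+$.

Since $E(\Phi(z))=1$, the reduced fraction $x/y=\Phi(z)$ satisfies $|y||x-y\alpha|=|T|^{-1}$. It is therefore a convergent, and it is closer to $\alpha$ than $z$. ∎

**End of the proof of Theorem 1:** The polynomial $b$ is squarefree of degree 2. After a shift of $T$ we may write $b=T^2+a$, with $a\ne0$.

For $n$ large, let $t=cT+c'$ be the polynomial such that $x_nt+x_{n-1}\equiv0\pmod b$. If $c=0$, the polynomial attached to $n+1$ is congruent to $-1/(a_{n+1}-c')$, which is not constant modulo $b$. We can therefore choose $n$ arbitrarily large with $c\ne0$.

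Let $m$ be given by Proposition 2, so that $M(x_n,y_n)^{(r)}=\lambda(x_m,y_m)$ with $\lambda\in K^*$. Then
$$\lambda^{-1}\Gamma_m^{-1}M\Gamma_n^{(r)}=\begin{pmatrix}1&-S\\0&S'\end{pmatrix},\qquad\text{whence}\qquad \alpha_{n+1}^r=S'\alpha_{m+1}+S. \tag{7}$$
It remains to identify $S'$ and $S$.

We have $S'=\pm\det M/\lambda^2$. By (3),
$$|S'|_\pi=N_\pi(x_m,y_m)\,N_\pi(x_n,y_n)^{-r}.$$
This equals $|\pi|_\pi^{(r-1)/2}$ if $\pi\mid b$, and 1 otherwise. Hence $S'=\epsilon_1P_a$ with $\epsilon_1\in\mathbb F_q^*$.

The transformation in (7) sends $\Gamma_n^{-1}(\infty)^r$ to $\Gamma_m^{-1}(\Phi(\infty))$. For large $n$, both have absolute value less than 1, by (2). It follows that $|S|<|P_a|$.

Next consider the primitive vector $u=\Gamma_n(t,1)$, whose first coordinate is divisible by $b$. We have $N_\pi(u)=|\pi|_\pi^{1/2}$ for $\pi\mid b$, and $N_\pi(u)=1$ otherwise. Put
$$u'=(\lambda P_a)^{-1}Mu^{(r)}=\Gamma_m\big((t^r-S)/P_a,\ \epsilon_1\big).$$
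By (3), $N_\pi(u')=|P_a|_\pi^{-1}N_\pi(u)^r=N_\pi(u)$ for all $\pi$. By (4), $u'$ is also a primitive vector of $R^2$ with first coordinate divisible by $b$.

In particular $S\in R$ and $S\equiv t^r\pmod{P_a}$. Since $T^r=TP_a-aQ_a$ and $|S|<|P_a|$, we obtain
$$S=-ac^rQ_a+c'^{\,r}\qquad\text{and}\qquad u'=\Gamma_m(c^rT,\epsilon_1).$$

Set $\beta=\alpha_{n+1}-c'$, $l=m-n$ and $\epsilon_2=-ac^r$. The series $\beta$ is flat, and (7) reads
$$\beta^r=\epsilon_1P_a\beta_{l+1}+\epsilon_2Q_a.$$
At a root $\theta$ of $b$, both $u$ and $u'$ are nonzero multiples of $(0,1)$. Hence
$$[a_{n+1}(\theta),\dots,a_m(\theta),c^r\theta/\epsilon_1]=c\theta+c',$$
which is condition $(C)$ for $\beta$. So $\beta\in\mathcal L(q)$, and (ii) follows. ∎

## 5. Proof of Theorems 3 and 4

In this section $b=T^2+a$, where $-a$ is a nonsquare in $\mathbb F_q$. For $z\in\mathbb F(q)$ we write $\bar z(T)=z(-T)$, and we put
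$$\mathcal C=\{z\in\mathbb F(q):\ z\bar z=-b\}.$$
This set is closed. It contains $\omega$, because $\bar\omega=-\omega$.

**Lemma 3.** *Every element of $\mathcal C$ is flat.*

**Proof:** Let $H(x,y)=x\bar x+by\bar y$. If $x,y\in R$ are coprime, the constant term of $H(x,y)$ is $x(0)^2+ay(0)^2\ne0$. So $H$ has no nontrivial zero in $R^2$.

Let $z\in\mathcal C$. It follows that $z$ is irrational, and clearly $|z|=|T|$. For a convergent $x/y$ of $z$, put $e=x-yz$. Then $H(x,y)=e\bar x+yz\bar e$, and so
$$1\le|H(x,y)|\le|T|\,|y|\,|e|.$$
By (1), the next partial quotient has degree 1. ∎

**Proof of Theorem 3(a):** Let $n=\deg V$. Equation $(**)$ can be written $X=\Phi(X)$, where
$$\Phi(z)=G(z^r/P_a),\qquad G(w)=\frac{Uw+bV^*}{Vw+U^*}.$$
The determinant of $G$ is $\Delta=UU^*-bVV^*=\pm H(U,V)\ne0$.

The set $\mathcal C$ is the fixed set of $\iota(z)=-b/\bar z$. The map $z\mapsto z^r/P_a$ commutes with $\iota$, because $b^r=bP_a^2$. So does $G$, because
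$$\iota(G(w))=\frac{b(V^*\bar w-U)}{U^*\bar w-bV}=G(\iota(w)).$$
Hence $\Phi(\mathcal C)\subset\mathcal C$.

Let $\mathcal D=\{z:|z-T|\le1\}$. If $z\in\mathcal D$, then $w=z^r/P_a\in\mathcal D$. The numerator and denominator of $G(w)$ have leading terms $2T^{n+2}$ and $2T^{n+1}$, so $\Phi(z)\in\mathcal D$. As $|\Delta|\le|T|^{2n+2}$, we also have
$$|\Phi(z)-\Phi(z')|\le|T|^{1-r}|z-z'|\qquad\text{for } z,z'\in\mathcal D.$$
So $\Phi$ has a unique fixed point in $\mathcal D$. It is the limit of the iterates of $\omega$, hence lies in $\mathcal C$. By Lemma 3 it is flat. ∎

**Proof of Theorem 3(b):** Put $k=h-r-2\ge1$. Take $U=(T^2-1)U_1$ and $V=(T-1)V_1$, where $U_1,V_1$ are coprime monic polynomials of degree $k$ with $V_1(1)V_1(-1)\ne0$.

Since $b(-1)\ne0$, the polynomial in $(**)$ is Eisenstein at $T+1$. Its coefficients have degree at most $h$. So its flat root lies in $\mathcal F(h)$. This root determines $U/V$, and hence the pair $(U_1,V_1)$.

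There are $(q-1)q^{2k-1}$ coprime monic pairs of degree $k$. At most $(q-1)q^{2k-2}$ of them have $V_1(1)=0$, and the same bound holds for $V_1(-1)=0$. At least $(q-1)(q-2)q^{2k-2}$ pairs remain. ∎

For $\alpha\in\mathcal F(h)$, write $\alpha=M(\alpha^r)$, where $M$ has coprime entries in $R$. Up to sign, these entries are the coefficients of the minimal polynomial of $\alpha$. We put $\delta(\alpha)=\deg\det M$. The degree of such a determinant is also used in [16]. Part (c) follows at once from the next two statements.

**Lemma 4.** *If $\alpha\in\mathcal F(h)$ has the form described in Theorem 3(c), then $\delta(\alpha)\le r+1$.*

**Proof:** Let $r'$ be the exponent used to define $\beta$. As $\alpha$ is not quadratic, $r'>1$. From $(*)$ we get $\alpha=M'(\alpha^{r'})$, where $M'$ has entries in $R$ and $\deg\det M'=\deg P\le r'-1$.

Both $MM'^{(r)}$ and $M'M^{(r')}$ send $\alpha^{rr'}$ to $\alpha$. Since $\alpha^{rr'}$ generates $K(\alpha)$, it has degree greater than 2. So these two matrices are proportional.

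Consequently the polynomial matrix ${\rm adj}(M')MM'^{(r)}$ is a multiple of $M^{(r')}$, whose entries are coprime. Comparing determinants gives
$$r'\delta(\alpha)\le\delta(\alpha)+(r+1)(r'-1).\qquad ∎$$

**Proposition 3.** *For fixed $m\ge r$, the number of $\alpha\in\mathcal F(h)$ with $\delta(\alpha)\le m$ is $O_{q,r,m}\big(h\,(q^2-q)^h\big)$.*

**Proof:** There are $(q^2-q)^{h+1}$ choices for the first $h+1$ partial quotients. We show that each choice is shared by $O(h)$ of the series being counted.

Fix one such series $\alpha_0$. To a matrix $M=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ over $R$ we attach the linear forms
$$\kappa=C\alpha_0^r+D,\qquad \kappa'=A-C\alpha_0,\qquad e=A\alpha_0^r+B-\alpha_0\kappa.$$
They satisfy
$$\det M=\kappa\kappa'-Ce. \tag{8}$$
For an integer $j$, let $W_j$ be the $\mathbb F_q$-vector space of matrices with entries of degree at most $h$ such that
$$|e|\le|T|^{r-h-1},\qquad|\kappa|\le|T|^j,\qquad|\kappa'|\le|T|^{m-j}.$$

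Let $\alpha$ be a series being counted, with the same first $h+1$ partial quotients as $\alpha_0$, and let $M$ be its matrix. Then $|\alpha-\alpha_0|\le|T|^{-2h-1}$. Up to sign, $e$ is the value at $\alpha_0$ of the minimal polynomial of $\alpha$. Hence
$$|e|\le|T|^{h+r}|\alpha-\alpha_0|\le|T|^{r-h-1}.$$
By (8), $|\kappa\kappa'|\le|T|^m$. Also $|\kappa|,|\kappa'|\le|T|^{h+r}$. So $M\in W_j$ for $j=\max(\deg\kappa,-h-r)$, and $|j|\le h+r$. Each matrix accounts for at most $r+1$ series. It is therefore enough to bound $\dim W_j$ independently of $h$, $j$ and $\alpha_0$.

Let $W_j'\subset W_j$ be the subspace where all entries have degree at most $h-2r-1$. Its codimension is at most $4(2r+1)$. We claim that it contains no nonzero singular matrix.

Such a matrix would be $\begin{pmatrix}xu&xv\\yu&yv\end{pmatrix}$ with $x,y,u,v\in R$, and then $e=(x-y\alpha_0)(u\alpha_0^r+v)$. The partial quotients of $\alpha_0$ have degree 1, and those of $\alpha_0^r$ have degree $r$. Consequently
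$$|e|\ge\frac{|T|^{-1}}{\max(|x|,|y|)}\cdot\frac{|T|^{-r}}{\max(|u|,|v|)}\ge|T|^{r-h}.$$
This contradicts the definition of $W_j$, and proves the claim.

By (8), the determinant has degree at most $m$ on $W_j'$. Its coefficients are thus $m+1$ quadratic forms on $W_j'$ without a nontrivial common zero. By the Chevalley–Warning theorem [10, Chap. 6], $\dim W_j'\le2(m+1)$. Hence $\dim W_j\le 8r+2m+6$. ∎

**Proof of the Example:** This is $(**)$ with $U=T^2-1$ and $V=T-1$. The polynomial is Eisenstein at $T+1$, and its reciprocal is Eisenstein at $T-1$. At the prime $b$, its Newton polygon contains the segment from $(1,(r-1)/2)$ to $(r,0)$, of slope $-1/2$. So $T+1$, $T-1$ and $b$ all ramify in $K(\alpha)$, which gives at least four finite branch points.

On the other hand, the determinant of the equation of a nonquadratic element of $\mathcal E^*(q)$ has only two distinct roots. By Lemma 1, such an element has at most two finite branch points. This number is unchanged by $GL_2(K)$ and by $T\mapsto\lambda T+\mu$. ∎

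**Proof of Theorem 4:** After adding a polynomial to $\gamma$, we may assume that $|\gamma-1|<1$. The series $1/4+b/(\gamma\bar\gamma)$ is even and has leading term $T^2$. Its square root $\eta$ with leading term $T$ is therefore odd. Put
$$z_\pm=\gamma\,(1/2\pm\eta).$$
Then $z_++z_-=\gamma$ and $z_\pm\bar z_\pm=\gamma\bar\gamma\,(1/4-\eta^2)=-b$. By Lemma 3, both series are flat. They lie in $K(\gamma,\bar\gamma,\eta)$, which has degree at most $2d^2$ over $K$. ∎

## 6. Last comments

Theorem 1 explains why the polynomial $(T^2+a)^{(r-1)/2}$ appears in [9] and [12]. In Proposition 2, bounded partial quotients require $\sum w_\pi\deg\pi\ge1$, while a tame branch point contributes at most $1/2$. With two branch points there is no slack, and both $P_a$ and $Q_a$ are forced.

Theorems 1 and 2 also give a criterion for unboundedness. A tame hyperquadratic series with at most two finite branch points has unbounded partial quotients unless its degree is $p^j+1$ for some $j\ge0$. This covers every such series of odd degree.

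We have not obtained a classification of all flat hyperquadratic series. Theorem 1 does not treat wild ramification at finite primes, or three or more branch points, and Theorem 3(b) is only a lower bound. We do not know whether $\#\mathcal F(h)$ has exactly the order of magnitude $q^{2h}$.
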